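\documentclass[nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\p}{\partial}
\newcommand{\cl}{\mathcal L}
\newcommand{\ca}{\mathcal A}
\newcommand{\cd}{\mathcal D}
\newcommand{\co}{\mathcal O}
\newcommand{\cp}{\mathcal P}
\newcommand{\dpr}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Anisotropic mixed dispersion nonlinear Schr\"odinger equation in higher dimensions: sharp mass threshold, bistability and instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ground states of a nonlinear Schr\"odinger equation in dimension $d\ge2$, with power $p$, in which a biharmonic operator competes with an anisotropic second order one. We expand the mass of every ground state to second order at the linear limit. When the second derivative acts in one direction only, the correction is negative in every dimension. It follows that for $1+4/d\le p<1+8/d$, constrained minimizers exist exactly at and above a positive threshold mass. For $p$ slightly below $1+4/d$ they are not unique: two stable minimizers share one mass, and between their frequencies lies an interval on which all ground states are unstable. At $p=1+4/d$ the correction changes sign exactly once as the anisotropy weakens. For the one-directional model we also obtain stable waves slightly above $p=1+8/d$, and instability at all frequencies for $p\ge1+8/(d-1)$.
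\end{abstract}

\maketitle

\section{Introduction}

Optical waveguides can be designed so that quartic dispersion is as strong as the quadratic one, or stronger \cite{pqs}. This has renewed the interest in fourth order Schr\"odinger equations \cite{karpman}, especially when the two dispersive terms compete \cite{PS}. We consider
\begin{equation}\label{nls}
iu_t+\Delta^2u+b\,\p_{x_1}^2u+b'\Delta'u-|u|^{p-1}u=0,\qquad x=(x_1,x')\in\mathbf R^d,
\end{equation}
where $d\ge2$, $b>0$, $p>1$, $(d-4)p<d+4$, and $\Delta'$ is the Laplacian in $x'$. Stefanov, Tsolias, Cuevas-Maraver and Kevrekidis \cite{STCK} studied the isotropic case $b'=b$ and the anisotropic case $b'=0$. We treat all $b'<b$. We rescale to $b=2$ and put $a=2-b'>0$, so that \emph{the anisotropic model of \cite{STCK} is $a=2$}.

A standing wave $u=e^{-i(1+\ve)t}\Phi$ satisfies
\begin{equation}\label{prof}
(L+\ve)\Phi=|\Phi|^{p-1}\Phi,\qquad L=(\Delta+1)^2-a\Delta'.
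\end{equation}
We call $\ve>0$ the frequency and $\ve\to0$ the linear limit. For real $\Phi$, linearization leads to the eigenvalue problem
\begin{equation}\label{ev}
\cl_+k_1=\mu k_2,\quad \cl_-k_2=-\mu k_1,\qquad
\cl_+=L+\ve-p|\Phi|^{p-1},\quad \cl_-=L+\ve-|\Phi|^{p-1}.
\end{equation}

\begin{definition}
The wave is spectrally unstable if \eqref{ev} has a nonzero $H^4$ solution with $\re\mu>0$. Otherwise it is spectrally stable.
\end{definition}

The closest work is \cite{STCK}. For $a=2$, its Theorem 2 gives stable energy minimizers of every mass if $p<1+4/d$, and of every large mass if $1+4/d<p<1+8/d$. Its computations for $d=2$ suggest much more, including unstable frequencies for $p$ between about $2.481$ and $3$. No instability is proved there, and the behavior near the linear limit is left open.

The other literature known to us on competing dispersion concerns the isotropic case. Fern\'andez, Jeanjean, Mandel and Mari\c s \cite{FJMM} identified the isotropic threshold exponent as $\max\{3,1+8/(d+1)\}$. Lenzmann and Weth \cite{LW} proved symmetry breaking near the linear limit, and Klein and Roudenko \cite{KR} derived the leading order of the mass there.

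At $p=1+4/d$ the leading order of the mass is constant, so stability and existence at the threshold depend on the next term. Corrections of this type were studied for periodic potentials by Ilan and Weinstein \cite{IW}, and a similar exchange of stability was found for water wave lumps by Akylas and Cho \cite{AC}. Our main work is to justify the expansion for all ground states of \eqref{prof}, without uniqueness or a smooth nonlinearity, and to find the sign of the correction.

To pass from there to prescribed mass we use the action--energy duality of Dovetta, Serra and Tilli \cite{DST}, and the local form of it developed in \cite{DDGS,DGJO}. The idea that a non-monotone mass at the critical power forces non-uniqueness just below that power is taken from work on graphs and polygons \cite{Dov,DSTe}.

\section{Mathematical setup and main results}

Write $\|\cdot\|_q$ for the $L^q$ norm and $\|\cdot\|=\|\cdot\|_2$. The mass, energy and action are
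\[
P(u)=\|u\|^2,\qquad E(u)=\tfrac12\dpr{Lu}{u}-\tfrac1{p+1}\|u\|_{p+1}^{p+1},\qquad S_\ve=E+\tfrac\ve2P .
\]
A \emph{normalized wave} of mass $\la$ is a minimizer of $E$ on $\{u\in H^2:P(u)=\la\}$. For $a=2$ this is the anisotropic problem of \cite{STCK}, whose functional differs from $E$ by a constant on this set. A \emph{ground state} of frequency $\ve$ is a solution of \eqref{prof} that attains
\[
R(\ve)=\inf_{u\in H^2\setminus\{0\}}\frac{\dpr{(L+\ve)u}{u}}{\|u\|_{p+1}^2}.
\]
It satisfies $\|\Phi\|_{p+1}^{p-1}=R(\ve)$, and its action is $s(\ve)=\frac{p-1}{2(p+1)}R(\ve)^{\frac{p+1}{p-1}}$.

Let $p_c=1+\frac4d$ and $p_S=\frac{d+2}{d-2}$, with $p_S=\infty$ if $d=2$. For $p<p_S$, let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^p$, and set
\[
\ell_+=1-\Delta-pQ^{p-1},\qquad \ell_-=1-\Delta-Q^{p-1},\qquad M=\tfrac14\p_1^2+\tfrac1a\Delta'.
\]
Define $\gamma$, $f$, $c_j$ and $\Gamma$ by
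\[
\gamma=\frac1\pi\int_0^{2\pi}|\cos\theta|^{p+1}d\theta,\quad f(t)=\frac{|t|^{p-1}t}{\gamma},\quad
f(\cos\theta)=\cos\theta+\sum_{j\ge3\text{ odd}}c_j\cos j\theta,\quad \Gamma=\sum_{j\ge3\text{ odd}}\frac{c_j^2}{(j^2-1)^2}.
\]
The constants in our results are
\begin{gather}
\si=\frac2{p-1}-\frac d2,\qquad \la_0=a^{\frac{d-1}2}\gamma^{-\frac2{p-1}}\|Q\|^2,\notag\\
\beta=\|Q\|^{-2}\Big(4\dpr{\ell_-^{-1}\p_1MQ}{\p_1MQ}-\|MQ\|^2+\Gamma\int Q^{2p}\Big),\label{beta}
\end{gather}
where $\ell_-$ is inverted on odd functions. Note that $\si>-1$, and that $\si$ has the sign of $p_c-p$.

\begin{theorem}[The linear limit]\label{t1}
Let $a>0$ and $\eta\in(0,1)$, and let $p$ range over a compact subset of $(1,p_S)$. Put
\[
\Sigma=\si-(\si+1)(\si+2)\beta\ve .
\]
There is $\ve_0>0$ such that the following hold for $0<\ve\le\ve_0$, uniformly in $p$.
\begin{enumerate}
\item Every ground state has mass
\begin{equation}\label{mass}
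P(\Phi)=\la_0\,\ve^{\si}\big(1-(\si+2)\beta\ve+O(\ve^{3/2})\big).
\end{equation}
\item If $\Sigma\le-\eta\ve$, every ground state of frequency $\ve$ is spectrally unstable.
\item If $\Sigma\ge\eta\ve$, the frequencies at which every ground state is spectrally stable fill at least a fraction $1-\eta$ of $[\ve,\ve+\ve^{5/4}]$.
\end{enumerate}
Moreover, $\beta>0$ whenever $a\ge2$ and $1<p<p_S$. At $p=p_c$ there is $a_c=a_c(d)\in(0,2)$ such that $\beta$ has the sign of $a-a_c$.
\end{theorem}

Thus in the model of \cite{STCK}, all ground states near the linear limit are unstable if $p_c\le p<p_S$. For $p<p_c$, the stable frequencies have density one at $\ve=0$.

\begin{theorem}[Normalized waves]\label{t2}
Let $a>a_c$, which includes $a=2$. Let $1<p<1+\frac8d$ and $\la_*=\inf_{\ve>0}2s(\ve)/\ve$. All normalized waves are spectrally stable ground states, and the following hold.
\begin{enumerate}
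\item If $p<p_c$, they exist for every mass.
\item If $p\ge p_c$, then $\la_*>0$, and they exist if and only if $\la\ge\la_*$. At $p=p_c$ one has $\la_*<\la_0$.
\item There is $\ve_0>0$ such that, for every $p<p_c$ close enough to $p_c$, some mass $\la_J(p)$ is carried by two normalized waves with frequencies
\[
\ve_-(p)<\si/\beta<\ve_0<\ve_+(p).
\]
Every ground state with frequency in $[\si/\beta,\ve_0]$ is spectrally unstable. As $p\uparrow p_c$,
\[
\la_J(p)\to\la_*(p_c),\qquad \si\log\ve_-(p)\to\log\frac{\la_*(p_c)}{\la_0(p_c)}<0 .
\]
\end{enumerate}
\end{theorem}

\noindent{\bf Remark:} For $a=2$, part 1 and existence for large masses when $p>p_c$ are due to \cite{STCK}. Theorem 2 of that paper omits $p=p_c$, while its Lemma 3 and Proposition 4 place $p_c$ in the range where all masses occur. Part 2 corrects this endpoint, which for $d=2$ is the cubic equation.

\begin{theorem}[Large powers]\label{t3}
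Let $a=2$.
\begin{enumerate}
\item There are $p_1>1+\frac8d$ and an open interval of masses such that, for $1+\frac8d\le p<p_1$, each of these masses is carried by a spectrally stable ground state.
\item If $p\ge1+\frac8{d-1}$, every ground state of every frequency is spectrally unstable.
\end{enumerate}
\end{theorem}

\section{Construction of the waves: Preliminaries}

We use the following standard facts. The form of $L+\ve$ is equivalent to the squared $H^2$ norm, so $R(\ve)$ is attained, by concentration compactness \cite{lions}. Ground states are bounded and lie in $H^4$ with an exponential weight, by elliptic regularity and the Combes--Thomas argument.

For $Q$ we refer to \cite{kwong,wein,CGNT}. It is unique, it depends continuously on $p$, and $Q'/Q\to-1$ at infinity. Every nonzero $H^1$ solution of $-\Delta A+A=|A|^{p-1}A$ has $\|A\|_{H^1}\ge\|Q\|_{H^1}$, with equality only for $e^{i\phi}Q(\cdot-z)$. We have $\ell_-\ge0$, $\ker\ell_-=\operatorname{span}\{Q\}$ and $\ker\ell_+=\operatorname{span}\{\p_jQ\}$. The operator $\ell_+$ has one negative eigenvalue, with a radial eigenfunction. Finally,
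\[
\ell_+\Lambda Q=-2Q,\qquad \Lambda=\tfrac2{p-1}+y\cdot\nabla .
\]

The symbol of $L$ vanishes only at $\pm e_1$, where it has nondegenerate minima. Hence
\begin{equation}\label{symb}
(|\xi|^2-1)^2+a|\xi'|^2\ge c\big(|\xi-e_1|^2+|\xi-e_1|^4\big)\qquad\text{for }\xi_1\ge0 .
\end{equation}

\subsection{The linearized operators}

\begin{lemma}\label{l1}
A ground state $\Phi$ is real up to a constant phase. Taken real, it is spectrally stable if and only if $\cl_+\ge0$ on $\{\Phi\}^\perp$.
\end{lemma}

These statements are known in related settings \cite{FJMM,LW,gril}. We include the proof.

\begin{proof}
Write $\Phi=u_1+iu_2$. Then
\[
R\|\Phi\|_{p+1}^2=\sum_j\dpr{(L+\ve)u_j}{u_j}\ge R\sum_j\|u_j^2\|_{\frac{p+1}2}\ge R\|\Phi\|_{p+1}^2 .
\]
Equality in Minkowski's inequality makes $u_1^2$ a constant multiple of $|\Phi|^2$. Applying this to $\Phi$ and to $e^{i\pi/4}\Phi$ shows that $\Phi^2$ is a constant multiple of $|\Phi|^2$. This is the first claim.

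For real $k$, H\"older's inequality gives $\dpr{(L+\ve)k}{k}\ge R\|k\|_{p+1}^2\ge\int|\Phi|^{p-1}k^2$, so $\cl_-\ge0$. If $\cl_-k=0$, equality holds for both $k$ and $k+\Phi$. Then $k^2$ and $(k+\Phi)^2$ are multiples of $\Phi^2$, so $k$ is a multiple of $\Phi$. The essential spectrum is $[\ve,\infty)$, so $\cl_-$ has a bounded inverse on $\{\Phi\}^\perp$.

Suppose $\cl_+\ge0$ on $\{\Phi\}^\perp$, and take a nonzero solution of \eqref{ev} with $\mu\neq0$. Then $0\ne k_1\perp\Phi$. With $c=\dpr{k_2}{k_1}$ we get $\mu c=\dpr{\cl_+k_1}{k_1}\ge0$ and $-\mu\bar c=\dpr{\cl_-k_2}{k_2}>0$. Multiplying gives $\mu^2\le0$.

Otherwise, minimize $\dpr{\cl_+k}{k}$ over $k\perp\Phi$ with $\dpr{\cl_-^{-1}k}{k}=1$. On this set $\|k\|^2\le\dpr{\cl_-k}{k}^{1/2}\le C\|k\|_{H^2}$. So the infimum is a finite negative number $-\mu^2$, and minimizing sequences are bounded in $H^2$. By weak lower semicontinuity and homogeneity, a weak limit $k$ is a minimizer. It solves $\cl_+k=-\mu^2\cl_-^{-1}k+c\Phi$, and $(k,\mu^{-1}\cl_+k)$ solves \eqref{ev} with $\mu>0$.
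\end{proof}

\subsection{The constrained minimization problem}

The function $R$ is concave and nondecreasing in $\ve$. By H\"older's inequality, $-\log R$ is convex in $1/(p+1)$. Hence $R$ and $s$ are continuous in $(p,\ve)$. For large $\ve$, the symbol of $L+\ve$ is at least $\frac12(|\xi|^4+\ve)$, and scaling gives
\begin{equation}\label{large}
s(\ve)\ge c\,\ve^{1+\frac2{p-1}-\frac d4},
\end{equation}
locally uniformly in $p$. In particular $R$ is unbounded, hence strictly increasing.

Testing $R(\ve+\tau)$ with a ground state $\Phi$ of frequency $\ve$ gives
\begin{equation}\label{touch}
s(\ve+\tau)\le s(\ve)+\tfrac\tau2P(\Phi)+O(\tau^2).
\end{equation}
The function $s$ is locally Lipschitz, and \eqref{touch} shows that $2s'=P(\Phi)$ wherever $s'$ exists. Put
\[
F_\la(\ve)=s(\ve)-\la\ve/2 .
\]
The next lemma adapts \cite{DST,DDGS}.

\begin{lemma}\label{l2}
If $\ve$ is a local minimum point of $F_\la$, then every ground state of frequency $\ve$ has mass $\la$ and is spectrally stable. The normalized waves of mass $\la$ are exactly the ground states whose frequency minimizes $F_\la$ on $(0,\infty)$ with a nonpositive value.
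\end{lemma}

\begin{proof}
Let $P(u)=\la$ and $N=\|u\|_{p+1}$. If $N^{p-1}\le R(0+)$, then $\dpr{Lu}{u}\ge N^{p+1}$ and $E(u)>0$. Otherwise $N^{p-1}=R(\ve_u)$ for a unique $\ve_u>0$, which depends continuously on $u$. In that case
\begin{equation}\label{dual}
E(u)\ge\tfrac12R(\ve_u)N^2-\tfrac1{p+1}N^{p+1}-\tfrac12\la\ve_u=F_\la(\ve_u),
\end{equation}
with equality exactly when $u$ is a ground state of frequency $\ve_u$.

At a local minimum point of $F_\la$, \eqref{touch} forces $P(\Phi)=\la$. By \eqref{dual}, $\Phi$ is then a local minimizer of $E$ at mass $\la$. So $\cl_+\ge0$ on $\{\Phi\}^\perp$, and Lemma \ref{l1} applies.

For any ground state, the multiple $t\Phi$ of mass $\la$ satisfies $E(t\Phi)\le F_\la(\ve)$, because $S_\ve(t\Phi)\le s(\ve)$. Functions with Fourier support shrinking to $e_1$ show that $\inf_{P=\la}E\le0$. With \eqref{dual} this gives $\inf_{P=\la}E=\min\{0,\inf F_\la\}$, and the last claim follows.
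\end{proof}

\subsection{The sign of the correction}

\begin{proposition}\label{p1}
If $a\ge2$ and $1<p<p_S$, then $\beta\ge\frac38K^2$, where $K=\frac{p-1}{4-(d-2)(p-1)}$. At $p=p_c$ there is $a_c\in(0,2)$ such that $\beta$ has the sign of $a-a_c$.
\end{proposition}

\begin{proof}
In this proof all quadratic quantities are divided by $\|Q\|^2$. The Pohozaev identities give $\|\p_1Q\|^2=K$. Define $\kappa$ by $\|\p_1\p_2Q\|^2=\kappa K^2$. Since $Q$ is radial, $\|\p_1^2Q\|^2=3\kappa K^2$. Put $m=1/a$, $\tau=\frac34+(d-1)m$ and $G=-\p_1MQ$. Plancherel's theorem gives
\[
\dpr{G}{y_1Q}=-\tfrac12K\tau,\qquad \dpr{G}{\p_1Q}=\kappa K^2\tau,\qquad
\|MQ\|^2=\kappa K^2\big[\tau^2-\tfrac38-(d-1)m(1-2m)\big].
\]

We test $\ell_-^{-1}$ on two explicit functions. We have
\[
\ell_-(y_1Q)=-2\p_1Q,\qquad \ell_-\p_1Q=\tfrac{p-1}{p}\,\p_1(Q^p)=\tfrac{p-1}p(1-\Delta)\p_1Q .
\]
Let $w_1=y_1Q$ and $w_2=\p_1Q+2Ky_1Q$. Using the value of $K$, we find
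\[
\dpr{\ell_-w_1}{w_1}=1,\qquad\dpr{\ell_-w_1}{w_2}=0,\qquad
\dpr{\ell_-w_2}{w_2}=\tfrac{p-1}p\big(K+(d+2)\kappa K^2\big)-4K^2=\tfrac{(p-1)(d+2)}pK^2(\kappa-1).
\]
In particular $\kappa\ge1$. Also $\dpr{G}{w_2}=K^2\tau(\kappa-1)$. Bessel's inequality for the scalar product defined by $\ell_-$ yields
\[
4\dpr{\ell_-^{-1}G}{G}\ge K^2\tau^2\Big[1+\frac{4p\,(\kappa-1)}{(p-1)(d+2)}\Big]\ge\kappa K^2\tau^2 .
\]
The last step uses $4p\ge(p-1)(d+2)$, which is equivalent to $p\le p_S$. Since $\Gamma\ge0$,
\[
\beta\ge\kappa K^2\big[\tfrac38+(d-1)m(1-2m)\big]\ge\tfrac38K^2\qquad\text{for }0\le m\le\tfrac12 .
\]

Now let $p=p_c$. By \eqref{beta}, $\beta$ is a quadratic polynomial in $m$, with leading coefficient
\[
4\dpr{\ell_-^{-1}\p_1\Delta'Q}{\p_1\Delta'Q}-\|\Delta'Q\|^2 .
\]
On odd functions $\ell_+\ge0$, so $\ell_-=\frac1p\ell_++\frac{p-1}p(1-\Delta)\ge\frac4{d+4}(1-\Delta)$. The first term is therefore at most
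\[
(d+4)\int\frac{\zeta_1^2|\zeta'|^4}{1+|\zeta|^2}|\hat Q|^2<(d+4)\int\frac{\zeta_1^2|\zeta'|^4}{|\zeta|^2}|\hat Q|^2=\|\Delta'Q\|^2 .
\]
Here we used that the mean of $\zeta_1^2|\zeta'|^4$ over the unit sphere is $\frac1{d+4}$ times that of $|\zeta'|^4$. Thus $\beta$ is strictly concave in $m$ and positive on $[0,\frac12]$. It has exactly one positive root $1/a_c$, and this root exceeds $\frac12$.
\end{proof}

\section{Construction of the waves: the linear limit}

In this section $p$ lies in a compact subset of $(1,p_S)$, and all estimates are uniform in $p$. Put
\[
\de=\sqrt\ve,\qquad y=\big(\tfrac12\de x_1,\ a^{-1/2}\de x'\big),\qquad \Phi(x)=(\ve/\gamma)^{\frac1{p-1}}v(y).
\]
Then \eqref{prof} and the mass become
\begin{equation}\label{scaled}
\ca v=f(v),\qquad \ca=\de^{-2}(1+\de^2M)^2-\Delta'+1,\qquad P(\Phi)=2\la_0\ve^\si\|v\|^2/\|Q\|^2 .
\end{equation}
For the carrier phase $\theta=2y_1/\de+\phi$, with $\phi$ constant, we have
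\begin{equation}\label{conj}
\ca(e^{i\theta}A)=e^{i\theta}\big(1-\Delta+2i\de\,\p_1M+\de^2M^2\big)A .
\end{equation}

\subsection{An approximate solution}

Let $\cp$ be the class of smooth functions whose derivatives all grow at most polynomially. Interior estimates give $|\p^\alpha Q|\le C_\alpha Q$. Hence $Q^{p-1}\in\cp$, and $Q\cp$ is closed under differentiation.

The inverse of $\ell_-$ on odd functions and that of $\ell_+$ on even functions preserve $Q\cp$. Indeed, $Q'/Q\to-1$ implies $\ell_\pm(|y|^nQ)\ge|y|^{n-1}Q$ for $n\ge1$ and large $|y|$. The maximum principle then bounds the solution by a polynomial times $Q$, and interior estimates bound its derivatives.

We may therefore define an odd $w$ and an even $q_2$ in $Q\cp$ by
\begin{equation}\label{corr}
\ell_-w=-2\p_1MQ,\qquad \ell_+q_2=2\p_1Mw-M^2Q+\tfrac{p-1}2Q^{p-2}w^2+p\Gamma Q^{2p-1}.
\end{equation}
Set $\psi=w/Q$, $q=q_2+\frac12Q\psi^2$, $\rho=Q+\de^2q$, and
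\begin{equation}\label{W}
W=\rho\cos\Theta+\de^2Q^pg(\Theta),\qquad \Theta=\theta+\de\psi(y),\qquad g(\Theta)=\sum_{j\ge3\text{ odd}}\frac{c_j\cos j\Theta}{(j^2-1)^2}.
\end{equation}
The function $g$ solves $(1+\p_\Theta^2)^2g=f(\cos\Theta)-\cos\Theta$, so $g\in C^5$. It vanishes at the zeros of $\cos\Theta$, and hence
\[
W=Q\cos\Theta\,(1+\de^2\chi),\qquad \chi=q/Q+Q^{p-1}g(\Theta)/\cos\Theta ,
\]
with $\chi$ of class $C^1$ and of polynomial growth. This factorization lets us expand $f(W)$ although $f$ need not be $C^2$.

We write $\co(\de^j)$ for a function bounded by $C\de^j(1+|y|)^CQ$. Let $\cd=\de\p_\de+y\cdot\nabla$, which is $\de\p_\de$ at fixed $x$. Then $\cd\theta=0$ and $\cd\Theta=\de(\psi+y\cdot\nabla\psi)$.

Call a $2\pi$-periodic function \emph{nonresonant} if its Fourier coefficients of order $\pm1$ vanish. Let $\mathcal N$ consist of the finite sums of terms $\de^jH(y)G(\Theta)$ with $j\ge0$, $H\in Q\cp$, and $G\in C^1$ nonresonant.

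For $H\in Q\cp$ and $G$ continuous with mean zero, we have
\begin{equation}\label{avg}
\int H(y)G(\Theta)\,dy=O(\de^n)\quad\text{for every }n .
\end{equation}
To see this, let $G_1$ be the mean zero primitive of $G$. The integral equals $-\frac\de2\int\p_1H\,G_1-\frac{\de^2}2\int\p_1\psi\,HG$, and we iterate.

\begin{lemma}\label{l3}
The residual $\mathcal R=\ca W-f(W)$ equals $\de N+\mathcal R_3$, where $N\in\mathcal N$ and both $\mathcal R_3$ and $\cd\mathcal R_3$ are $\co(\de^3)$. There is $\widetilde W=W+\co(\de^3)$ with $\ca\widetilde W-f(\widetilde W)=\co(\de^3)$. Moreover,
\begin{equation}\label{Qq}
\dpr Qq=-\tfrac12(\si+2)\beta\|Q\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
On functions of $(y,\Theta)$, the operator $\ca$ acts as $\de^{-2}(1+\p_\Theta^2)^2+\de^{-1}\mathcal B$. Here $\mathcal B$ has order at most four, and its coefficients are independent of $\Theta$ and polynomial in $\de$ with values in $\cp$. Hence
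\[
\ca\big(\de^2Q^pg(\Theta)\big)=Q^p\big(f(\cos\Theta)-\cos\Theta\big)+\de N_0,\qquad N_0\in\mathcal N .
\]
By \eqref{conj} and \eqref{corr}, comparing the orders $1$, $\de$ and $\de^2$,
\[
\ca(\rho e^{i\Theta})=e^{i\Theta}\big[Q^p+\de^2p\,(Q^{p-1}q+\Gamma Q^{2p-1})\big]+\co(\de^3).
\]
On the other hand, by homogeneity,
\[
f(W)=Q^pf(\cos\Theta)\big[1+p\de^2\chi+r_0(\de^2\chi)\big],\qquad r_0(t)=|1+t|^{p-1}(1+t)-1-pt .
\]
Since $|r_0'(t)|\le C(|t|+|t|^p)$, the term containing $r_0$ is $\co(\de^4)$, and so is its image under $\cd$. The term of order $\de^2$ is
\[
pQ^{p-1}q\,f(\cos\Theta)+pQ^{2p-1}f(\cos\Theta)\,g(\Theta)/\cos\Theta .
\]
It equals $p(Q^{p-1}q+\Gamma Q^{2p-1})\cos\Theta$ plus an element of $\mathcal N$. Subtraction gives the first claim.

Let $J=(1+\p_\Theta^2)^{-2}$, acting on nonresonant functions. It gains four derivatives, so $\mathcal BJ$ preserves $\mathcal N$. The function
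\[
\widetilde W=W-\de^3JN+\de^4J\mathcal BJN
\]
satisfies $\ca\widetilde W=f(W)+\co(\de^3)$. Also $f(\widetilde W)-f(W)=\co(\de^3)$, which gives the second claim.

For \eqref{Qq}, consider the functional
\[
\mathcal E(Q,w)=\tfrac12\|MQ\|^2+2\dpr{\p_1MQ}{w}+\tfrac12\dpr{(1-\Delta-Q^{p-1})w}{w}-\tfrac\Gamma2\int Q^{2p}.
\]
By \eqref{corr}, its gradient in $w$ vanishes, its gradient in $Q$ is $-\ell_+q_2$, and its value is $-\frac12\beta\|Q\|^2$. Substitute $t^{\frac2{p-1}}Q(ty)$ and $t^{\frac2{p-1}+1}w(ty)$. Every term scales like $t^{2\si+4}$, except $\frac12\|w\|^2$, which scales like $t^{2\si+2}$. Differentiation at $t=1$ gives
\[
(2\si+4)\mathcal E-\|w\|^2=-\dpr{\ell_+q_2}{\Lambda Q}=2\dpr{q_2}{Q}.
\]
Since $\dpr Qq=\dpr Q{q_2}+\frac12\|w\|^2$, this is \eqref{Qq}.
\end{proof}

\subsection{Every ground state is close to the approximate solution}

Write $\|u\|_\ca^2=\dpr{\ca u}{u}$. For real $u$, define the \emph{envelope} $A=2e^{-i\theta}\Pi u$, where $\Pi$ is the Fourier projection on $\{\zeta_1>0\}$. Then $u=\re(e^{i\theta}A)$ and $\|u\|^2=\frac12\|A\|^2$. By \eqref{symb}, $\|A\|_{H^1}\le C\|u\|_\ca$. Since $|u|\le|A|$, we get $\|u\|_r\le C\|u\|_\ca$ for $2\le r<p_S+1$, uniformly in $\de$.

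Suppose that $\de_n\to0$, that $\|u_n\|_\ca$ is bounded, and that the envelopes converge weakly to $A$ in $H^1$. The symbol in \eqref{conj} tends to $1+|\zeta|^2$ locally uniformly. Therefore, for $\hat B\in C_c^\infty$,
\begin{equation}\label{weak}
\liminf\big(\|u_n\|_\ca^2-\|u_n\|^2\big)\ge\tfrac12\|\nabla A\|^2,\qquad
\dpr{\ca u_n}{\re(e^{i\theta}B)}\to\tfrac12\re\dpr AB_{H^1}.
\end{equation}
In terms without derivatives, we pass to the limit by Rellich's theorem and by averaging over $\theta$.

\begin{proposition}\label{p2}
Let $v$ be a real rescaled ground state, with $\de$ small. After a translation, and for a suitable $\phi$,
\[
\|v-W\|+\|v-W\|_{p+1}\le C\de^3 .
\]
\end{proposition}

\begin{proof}
It suffices to prove the bound along a subsequence of any sequence $v_n$ with $\de_n\to0$ and $p_n\to p$. We mostly omit the index.

\emph{Step 1: the leading order.} Both $\|Q\cos\theta\|_\ca^2$ and $\gamma^{-1}\|Q\cos\theta\|_{p+1}^{p+1}$ tend to $\frac12\|Q\|_{H^1}^2$. Using $Q\cos\theta$ as a test function in the quotient gives
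\[
\limsup\|v_n\|_\ca^2\le\tfrac12\|Q\|_{H^1}^2 .
\]
The identity $\|v\|_\ca^2=\gamma^{-1}\|v\|_{p+1}^{p+1}$ and the uniform embedding bound $\|v\|_{p+1}$ from below. By Lions' lemma \cite{lions}, after translations the envelopes $A_n$ have a weak limit $A\ne0$.

Test \eqref{scaled} with $\re(e^{i\theta}B)$. The first harmonic of $f(\re(e^{i\theta}A))$ is $\re(e^{i\theta}|A|^{p-1}A)$, so \eqref{weak} gives $-\Delta A+A=|A|^{p-1}A$. Hence $\|A\|_{H^1}\ge\|Q\|_{H^1}$. The upper bound above and \eqref{weak} now force $A=e^{i\phi_0}Q(\cdot-z_0)$ and $A_n\to A$ in $L^2$.

\emph{Step 2: the parameters.} Let $\widetilde W_{z,\phi}$ be obtained from $\widetilde W$ by replacing $y$ with $y-z$ everywhere except in $\theta=2y_1/\de+\phi$. Choose $(z,\phi)$ to minimize $\|v-\widetilde W_{z,\phi}\|$. By Step 1 the minimum exists and tends to zero. Translate so that $z=0$, and put $r=v-\widetilde W$.

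By interpolation, $\|r\|_{p+1}\to0$. Moreover, $r$ is orthogonal to the derivatives of $\widetilde W_{z,\phi}$ in $z_j$ and $\phi$. These are $-\p_jQ\cos\theta+\co(\de)$ and $-Q\sin\theta+\co(\de)$. By Lemma \ref{l3},
\[
\ca r=Vr+\co(\de^3),\qquad V=\int_0^1f'(\widetilde W+tr)\,dt ,
\]
and $V-f'(Q\cos\theta)\to0$ in $L^{\frac{p+1}{p-1}}$.

\emph{Step 3: the remainder.} Suppose that $\|r\|_\ca/\de^3\to\infty$. Let $u=r/\|r\|_\ca$, and let $A$ now denote a weak limit of its envelopes. The means of $f'(\cos\theta)$ against $\cos^2\theta$, $\sin^2\theta$ and $\cos\theta\sin\theta$ are $\frac p2$, $\frac12$ and $0$. So \eqref{weak} gives
\[
\ell_+\re A=0,\qquad \ell_-\operatorname{Im}A=0 .
\]
The orthogonality conditions give $\re A\perp\p_jQ$ and $\operatorname{Im}A\perp Q$. Hence $A=0$, and $\int Vu^2\to0$. This contradicts $1=\|u\|_\ca^2=\int Vu^2+o(1)$. Thus $\|r\|_\ca\le C\de^3$.
\end{proof}

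\subsection{The second variation}

Let $\cl=\ca-f'(v)$, which is $\ve^{-1}\cl_+$ in the variable $y$. Let $h=(\cd+\frac2{p-1})W$ and $T=\dpr hv$.

\begin{proposition}\label{p3}
Uniformly over all ground states, as $\de\to0$,
\[
T=\tfrac12\|Q\|^2\Sigma+O(\de^3),\qquad \dpr{\cl h}{h}=-2T+o(\de^2),\qquad \dpr{\cl h}{v}=-2\|v\|^2+O(\de^2).
\]
\end{proposition}

\begin{proof}
Differentiating \eqref{W} gives
\begin{equation}\label{h}
h=(\Lambda\rho+2\de^2q)\cos\Theta-\de\rho\,(\psi+y\cdot\nabla\psi)\sin\Theta+\de^2N_1,\qquad N_1\in\mathcal N .
\end{equation}
We have $\dpr{\rho}{\Lambda\rho}=\si\|\rho\|^2$. So \eqref{avg} and Proposition \ref{p2} give
\[
T=\tfrac\si2\|Q\|^2+(\si+1)\de^2\dpr Qq+O(\de^3).
\]
By \eqref{Qq}, this is the first formula.

Since $\cl v=-(p-1)f(v)$, \eqref{avg} also gives
\[
\dpr{\cl h}{v}=-\tfrac{p-1}2\dpr{Q^p}{\Lambda Q}+O(\de^2)=\tfrac12\dpr{\ell_+Q}{\Lambda Q}+O(\de^2)=-\|Q\|^2+O(\de^2).
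\]
As $\|v\|^2=\frac12\|Q\|^2+O(\de^2)$, this is the third formula.

For the second, note that $\ca=\de^{-2}L+1$ in the variable $x$. Applying $\cd$ to $\mathcal R$ therefore yields the exact identity
\[
\big(\ca-f'(W)\big)h=-2W+\big(\cd+\tfrac{2p}{p-1}\big)\mathcal R .
\]
Up to $\co(\de^3)$, the last term consists of nonresonant terms of size $\de$. Up to $\co(\de^2)$, $h$ is a first harmonic. By \eqref{avg} their scalar product is $O(\de^3)$. It remains to show that
\begin{equation}\label{rough}
\int|f'(v)-f'(W)|\,h^2=o(\de^2).
\end{equation}

Put $r=v-W$. For $p\ge2$ we have $|f'(v)-f'(W)|\le C(|W|^{p-2}|r|+|r|^{p-1})$, and the integral is $O(\de^3)$. For $p<2$ we use
\[
|f'(v)-f'(W)|\le C\min\{|r|^{p-1},|W|^{p-2}|r|\},\qquad h^2\le C(1+|y|)^CQ^2(\cos^2\Theta+\de^2).
\]
The set where $\de^2|\chi|>\frac12$ lies in $\{|y|\ge c\de^{-c}\}$ and contributes $O(\de^n)$ for every $n$. Elsewhere $|W|\ge\frac12Q|\cos\Theta|$, so the integral is at most
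\[
C\int(1+|y|)^C\big(Q^p|r|+\de^2Q^2|r|^{p-1}\big)=O\big(\de^3+\de^{2+3(p-1)}\big).
\]
This proves \eqref{rough}.
\end{proof}

\section{Completion of the proofs of Theorems \ref{t1}, \ref{t2} and \ref{t3}}

\subsection{Stability near the linear limit: Theorem \ref{t1}}

The statements on $\beta$ are Proposition \ref{p1}. By Proposition \ref{p2} and \eqref{avg},
\[
\|v\|^2=\tfrac12\|Q\|^2+\de^2\dpr Qq+O(\de^3).
\]
With \eqref{scaled} and \eqref{Qq}, this gives \eqref{mass}. Step 1 of Proposition \ref{p2} shows that $s(\ve)=O(\ve^{\si+1})$, so $s(0+)=0$. Integrating $2s'=P$ gives
\begin{equation}\label{action}
\frac{2s(\ve)}{\ve}=\la_0\ve^\si\Big(\frac1{\si+1}-\beta\ve+O(\ve^{3/2})\Big).
\end{equation}

\emph{Instability.} Let $k=h-Tv/\|v\|^2$, so that $k\perp v$. Since $\dpr{\cl v}{v}<0$, Proposition \ref{p3} gives
\[
\dpr{\cl k}{k}\le\dpr{\cl h}{h}-\frac{2T}{\|v\|^2}\dpr{\cl h}{v}=(2+o(1))T+o(\de^2).
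\]
This is negative if $\Sigma\le-\eta\ve$ and $\ve$ is small. Lemma \ref{l1} gives part 2.

\emph{Stability.} Let $\Psi$ correspond to $h/(2\ve)$ under the rescaling that sends $\Phi$ to $v$. The $C^2$ function
\[
\tau\mapsto\max_{t>0}S_{\ve+\tau}\big(t(\Phi+\tau\Psi)\big)
\]
lies above $s(\ve+\tau)$ and touches it at $\tau=0$. By Proposition \ref{p3}, its second derivative there is
\[
\dpr{\cl_+\Psi}{\Psi}+2\dpr\Phi\Psi+\frac{\dpr{\cl_+\Psi+\Phi}{\Phi}^2}{|\dpr{\cl_+\Phi}{\Phi}|}=\tfrac12\la_0\ve^{\si-1}\big(\Sigma+o(\ve)\big).
\]
Suppose $\Sigma\ge\eta\ve$, and let $I=[\ve,\ve+\ve^{5/4}]$. There is $D=\la_0\ve^{\si-1}\Sigma\,(1+o(1))$ such that, at each point of $I$, $s$ is touched from above by a function with second derivative less than $D/2$. Hence $s(t)-Dt^2/4$ is concave on $I$.

Let $P_0$ and $P_1$ be masses of ground states at the left and right ends of $I$. By \eqref{mass},
\[
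P_1-P_0=\la_0\ve^{\si-1}\big(\Sigma+O(\ve^{5/4})\big)|I|\,(1+o(1))=(1+o(1))D|I| .
\]
For $\la\in(P_0,P_1)$, \eqref{touch} shows that $F_\la$ attains its minimum over $I$ only at interior points. Let $Z$ be the $\si$-compact set of all these points, as $\la$ varies. By Lemma \ref{l2}, all ground states with frequency in $Z$ are stable.

At such a point $s$ is touched from below by a line and from above as in \eqref{touch}, so $2s'=\la$. Thus $2s'$ is nondecreasing on $Z$ and maps $Z$ onto $(P_0,P_1)$. By the concavity above, it is $D$-Lipschitz on $Z$. Hence $|Z|\ge(P_1-P_0)/D=(1+o(1))|I|$, which proves part 3. \qed

\subsection{Existence and non-uniqueness: Theorem \ref{t2}}

Lemma \ref{l2} shows that normalized waves are stable ground states. By \eqref{large}, $s(\ve)/\ve\to\infty$ as $\ve\to\infty$. If $\la>\la_*$, then $\inf F_\la<0$, and this infimum is attained. If $\la<\la_*$, then $F_\la>0$ and there is no normalized wave. At $\la=\la_*>0$, one exists exactly when the infimum defining $\la_*$ is attained.

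It remains to examine $2s(\ve)/\ve$ as $\ve\to0$.
\begin{itemize}
\item For $p<p_c$ it tends to $0$ by \eqref{action}, so $\la_*=0$.
\item For $p=p_c$ it equals $\la_0(1-\beta\ve+o(\ve))$, with $\beta>0$. So the infimum is attained, and $0<\la_*<\la_0$.
\item For $p_c<p<p_S$ it tends to infinity by \eqref{action}, so the infimum is attained and positive.
\item For $p\ge p_S$, \eqref{symb} shows that each real $u$ equals $\re(e^{ix_1}A)$ with $\|\nabla A\|^2+\|\Delta A\|^2\le C\dpr{Lu}{u}$. Sobolev's inequality gives $R(0+)>0$, so the quotient again tends to infinity.
\end{itemize}
This proves parts 1 and 2.

For part 3, let $\la_*$ and $\la_0$ denote the values at $p_c$, and fix $\la_1\in(\la_*,\la_0)$. By Theorem \ref{t1}, there are $\ve_0>0$ and $c_0>1$ with the following two properties, for $p<p_c$ close to $p_c$.
\begin{itemize}
\item Ground states with $\ve\le\ve_0$ have mass at least $c_0\la_1\ve^\si$.
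\item Those with $\si/\beta\le\ve\le\ve_0$ are unstable, because $\Sigma\le\si-2\beta\ve\le-\beta\ve$ there.
\end{itemize}
A normalized wave of mass $\la\le\la_1$ is therefore either \emph{low}, meaning $\ve\le c_0^{-1/\si}$, or \emph{high}, meaning $\ve>\ve_0$. Note that $c_0^{-1/\si}<\si/\beta$ for small $\si$.

Fix $0<\la'<\la_*<\la''<\la_1$, and let $p$ be close to $p_c$. By continuity of $s$ and \eqref{large}, $F_{\la'}>0$ on $[\ve_0,\infty)$. So all waves of mass $\la'$ are low. Again by continuity, $\min F_{\la''}\le-c<0$ uniformly in $p$. At low frequencies, $F_{\la''}\ge-\frac12\la''c_0^{-1/\si}$, which tends to $0$. So all waves of mass $\la''$ are high.

The minimum points of $F_\la$ are nondecreasing in $\la$, as one sees by adding the two minimality inequalities. Hence there is $\la_J\in[\la',\la'']$ such that all waves are low for $\la<\la_J$ and high for $\la_J<\la\le\la_1$. Letting $\la\uparrow\la_J$ and $\la\downarrow\la_J$ produces a low and a high minimum point of $F_{\la_J}$. By Lemma \ref{l2}, both are frequencies of normalized waves of mass $\la_J$.

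Since $\la'$ and $\la''$ were arbitrary, $\la_J\to\la_*$. Finally, \eqref{mass} at $\ve_-$ gives $\ve_-^\si\to\la_*/\la_0$. \qed

\subsection{Large powers: Theorem \ref{t3}}

Here $L+\ve=\Delta^2+2\p_{x_1}^2+\omega$, with $\omega=1+\ve$.

Let first $p=1+\frac8d$. Let $U$ attain the infimum $R_0$ of $(\|\Delta u\|^2+\|u\|^2)/\|u\|_{p+1}^2$. Use $2\xi_1^2\le\omega^{-1/2}(|\xi|^4+\omega)$ for a lower bound, and the test function $U(\omega^{1/4}x)$ for an upper bound. This gives
\[
1-\omega^{-1/2}\le\frac{R(\ve)}{R_0\,\omega^{(p-1)/(p+1)}}\le1-c\,\omega^{-1/2}.
\]
So $2s(\ve)/\ve$ has a finite limit $\la_\infty$ as $\ve\to\infty$, and it is smaller than $\la_\infty$ for large $\ve$. As in the previous subsection, it tends to infinity as $\ve\to0$.

We can thus choose $\la<\la_\infty$ and $\ve_1<\ve_2<\ve_3$ with $F_\la(\ve_2)<0$ and $F_\la(\ve_1),F_\la(\ve_3)>0$. These inequalities persist for nearby $(p,\la)$. Then $F_\la$ has a local minimum in $(\ve_1,\ve_3)$, and Lemma \ref{l2} gives part 1.

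For part 2 we dilate in $x'$ only, a device familiar from the KP equation \cite{dBS}. Let $u_t=e^{(d-1)t/2}\Phi(x_1,e^tx')$. By exponential decay, this curve is $C^1$ in $H^2$. It preserves the mass, so $k=\p_tu_t|_{t=0}$ is orthogonal to $\Phi$. With $\nu=(d-1)(p-1)/2$,
\[
S_\ve(u_t)=\text{const}+e^{2t}\|\p_{x_1}\nabla'\Phi\|^2+\tfrac12e^{4t}\|\Delta'\Phi\|^2-\tfrac{e^{\nu t}}{p+1}\|\Phi\|_{p+1}^{p+1}.
\]
The first derivative vanishes at $t=0$. Using this to eliminate the last term from the second derivative, we get
\[
\dpr{\cl_+k}{k}=2(2-\nu)\|\p_{x_1}\nabla'\Phi\|^2+2(4-\nu)\|\Delta'\Phi\|^2 .
\]
This is negative for $\nu\ge4$, that is, for $p\ge1+\frac8{d-1}$. Lemma \ref{l1} completes the proof. \qed

\section{Conclusions and future challenges}

For the anisotropic model of \cite{STCK}, we have found exactly which masses carry normalized waves when $p<1+8/d$. We have also proved, for ground states and in every dimension $d\ge2$, counterparts of four features computed there for $d=2$:
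\begin{itemize}
\item an unstable interval of frequencies for $p$ just below $3$;
\item instability near the linear limit from $p=3$ on;
\item stable waves for $p$ just above $5$;
\item the absence of stable waves for large $p$.
\end{itemize}

That paper asks whether arbitrarily small masses are reached near the linear limit when $p$ is slightly below $3$. Formula \eqref{mass} shows that they are. It also shows why this is hard to see numerically: a fixed mass below $\la_0$ is reached on this branch only at a frequency that is exponentially small in $1/(p_c-p)$.

Several questions remain open. We have performed no computations, and we do not derive the reported transition values $2.481$ and $5.407$. In particular, our bound $p\ge9$ for complete instability in the plane is probably not optimal. Part 3 of Theorem \ref{t1} allows a small exceptional set of frequencies. Removing it appears to require the phase of the carrier relative to the envelope, which our expansion does not determine. For $a\le a_c$ and $p=p_c$, we do not know whether the threshold mass is attained. Finally, the method needs isolated minima of the symbol and does not apply to the isotropic model.

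\end{document}
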